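# A 2.57-Approximation for Facility Location with Near-Uniform Hard Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study metric facility location with hard capacities and arbitrary opening costs. When all capacities are equal, the best published ratio has been $3+\varepsilon$ since the work of Aggarwal et al. (IPCO 2010). When they may differ by a constant factor, it is the general ratio $5+\varepsilon$. We give a deterministic $(41/16+\varepsilon)$-approximation for both cases, where $41/16=2.5625$. No capacity is violated.

The algorithm is a local search guided by a potential that charges each facility for its load, followed by a greedy phase. The main difficulty is an expensive facility whose clients the optimum spreads over many cheap facilities. We show that, up to a negligible error, this can happen only in small isolated regions of the metric, and we analyze those regions separately. The case of arbitrary capacities is not covered.

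## 1 Introduction

An instance of capacitated facility location (CFL) consists of facilities $\mathcal F$ and clients $\mathcal D$ in a metric space. Facility $i$ costs $f_i$ to open, can be opened once, and can serve at most $u_i$ clients. We must open facilities and assign every client to one of them, minimizing the opening cost plus the total assignment distance.

Uniform capacities were the first case to be approximated without violations. Korupolu, Plaxton and Rajaraman [15] proved a ratio of $8+\varepsilon$ for local search. Chudak and Williamson [6] lowered it to $6+\varepsilon$, and Aggarwal et al. [1] to $3+\varepsilon$. For general capacities, the line of work begun by Pál, Tardos and Wexler [19] reached $5+\varepsilon$ with Bansal, Garg and Gupta [4].

Linear programming has been less successful. An, Singh and Svensson [2] found the first relaxation with a constant integrality gap. Kao [14] rounded it within a factor of $9.0927$, and also obtained a factor of $4$ for uniform opening costs. For that special case, Friggstad and Wu [9] recently proved a ratio of $3+\varepsilon$, and showed that it is tight for their multi-swap search.

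Without capacities, the threshold is now known to be $1.463\ldots$ [11, 18, 12]. With soft capacities, the ratio $2$ is known [17]. With hard capacities, we know of no published ratio below $3$, even when all capacities are equal.

### 1.1 Our Contribution

**Theorem 1.** *Fix an integer $\rho\ge1$ and $\varepsilon>0$. There is a deterministic polynomial-time $(41/16+\varepsilon)$-approximation for CFL on instances whose largest capacity is at most $\rho$ times the smallest. Opening costs are arbitrary.*

For $\rho=1$ this improves the ratio $3+\varepsilon$ of [1]. For every other fixed $\rho$ it improves the ratio $5+\varepsilon$ of [4].

The theorem falls short of settling CFL. It does not cover unbounded capacity ratios, and it leaves a gap to the lower bound $1.463$. It gives no integrality gap bound, and the exponent of its running time depends heavily on $\varepsilon$.

**Overview of Algorithms and Techniques.** The search charges facility $i$ a multiple of $f_i$, plus $f_i/u_i$ for each client it serves. This split is borrowed from the soft-capacity algorithm of Mahdian, Ye and Zhang [17]. Searching with a potential other than the objective has precedent for $k$-median [8].

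Under this potential, the tests that open a facility account for the *used* fraction of every open facility. We account for the *unused* fraction by a test that closes the facility, weighted by that fraction. Its clients move to the spare capacity of other facilities. This extends the pairing argument of Arya et al. [3] to capacities, and weighted tests also appear in [1]. Our pairing lemma shows that the tests which cannot be served this way put total weight at most one on each optimal facility.

A closing test may still call for more facilities than a swap can open. Because capacities are comparable, all but a constant number of them would receive a tiny amount of load. A region-growing argument, in the style of [10], shows that these amounts matter only inside small isolated *islands*. There we rewire the optimal assignment, so that a bounded swap can replace a whole island.

Two greedy steps handle what remains. One follows each swap, as in the extension moves of [7]. The other is the greedy augmentation of [11, 5, 17], run once at the end. The pairing lemma and the treatment of islands are the new parts of the proof.

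**Organization of this paper.** Section 1.2 collects two standard tools. Section 2 describes the algorithm, and Section 3 proves its guarantee.

### 1.2 Preliminaries

Write $c$ for the metric, and assume $U\le u_i\le\rho U$ for all $i$. For a set $A$ of facilities, let $f(A)=\sum_{i\in A}f_i$. Facilities of cost zero are open in every solution we consider. A set is *feasible* if its total capacity is at least $|\mathcal D|$, and we assume that $\mathcal F$ is feasible.

The *price* of facility $i$ is $p_i=f_i/u_i$. For feasible $S$, let $g_0(S)$ be the least connection cost of an assignment to $S$. Let $g_p(S)$ be the least *priced cost*, in which assigning $j$ to $i$ costs $c(i,j)+p_i$. Both are transportation problems, so fractional assignments also give upper bounds on them.

**Exchange paths.** We use the decomposition of [15, 6, 19]. Given assignments $\sigma$ and $\sigma^*$, draw an arc from $\sigma(j)$ to $\sigma^*(j)$ for every client $j$. Split the arcs into cycles and paths. A facility whose load under $\sigma$ exceeds its load under $\sigma^*$ by $d$ starts $d$ paths. One whose load falls short by $d$ ends $d$ paths.

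To *apply* a path or cycle is to move its clients to their facilities in $\sigma^*$. A path moves one unit of load from its start to its end, and a cycle changes no load. Any of them can be applied together, fully or fractionally.

To *shift* load from $i$ to $i'$ is to move clients from $i$ directly to $i'$. This raises the connection cost by at most $c(i,i')$ per unit.

**Greedy augmentation.** Let $g\in\{g_0,g_p\}$ and $\kappa>0$. The procedure $\mathrm{Greedy}(S,g,\kappa)$ repeats the following while some $i\notin S$ has $g(S)-g(S+i)>\kappa f_i$: add the facility that maximizes $(g(S)-g(S+i))/f_i$. The next lemma is the usual analysis [5, 17].

**Lemma 2.** *Let $S'$ be the output for a feasible $S$. For every $A\subseteq\mathcal F$ and $\tau\in(0,1]$,*

$$\kappa f(S'\setminus S)+g(S')\le \kappa f(A)\ln\frac1\tau+\tau g(S)+(1-\tau)\,g(S\cup A).$$

*Proof.* Let $S_1\supseteq S$, and decompose optimal assignments for $S_1$ and $S_1\cup A$. Cycles and paths ending in $S_1$ cannot lower the cost. The paths ending at $i\notin S_1$ can all be applied in $S_1+i$. Hence

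$$\sum_{i\in A\setminus S_1}\big(g(S_1)-g(S_1+i)\big)\ge g(S_1)-g(S_1\cup A)\ge g(S_1)-g(S\cup A).$$

Call the right side $E$, and let $L=\kappa f(A)$. If $L=0$, then $A\subseteq S$ and the lemma is immediate. Otherwise define the concave function $h(E)=E$ for $E\le L$, and $h(E)=L+L\ln(E/L)$ for $E>L$.

A step that adds $i$ lowers $E$ by at least $\kappa f_i\max\{1,E/L\}$. It therefore lowers $h(E)$ by at least $\kappa f_i$. At termination $E\le L$, so $h(E)=E$. The lemma follows by applying the tangent bound $h(E)\le L\ln(1/\tau)+\tau E$ to the initial value of $E$. ∎

## 2 The Approximation Algorithm

Let $\varepsilon>0$ be small, with $1/\varepsilon$ an integer. Set

$$\alpha=\frac{32}{25},\qquad k=3\rho\,\varepsilon^{-3}(4/\varepsilon)^{2/\varepsilon^3}.$$

**The Potential.** For feasible $S$, let $\Phi(S)=\alpha f(S)+g_p(S)$.

**The Local Search.** Start with $S=\mathcal F$. A *move* chooses $D\subseteq S$ and $P\subseteq\mathcal F\setminus S$, each of size at most $k$, such that $S'=(S\setminus D)\cup P$ is feasible. The set $D$ contains no facility of cost zero. The result of the move is $\mathrm{Greedy}(S',g_p,\alpha)$.

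While some move gives a result of potential less than $(1-\varepsilon/|\mathcal F|)\Phi(S)$, replace $S$ by that result.

**Final Output.** Open the facilities of $\mathrm{Greedy}(S,g_0,1)$, and assign the clients to them at minimum connection cost.

Rescaling $\varepsilon$ in the following theorem gives Theorem 1.

**Theorem 3.** *For fixed $\rho$ and $\varepsilon$, the algorithm runs in polynomial time. Its output costs at most $(41/16+O(\varepsilon))\,\mathrm{OPT}$, where the hidden constant is absolute.*

## 3 Proof of Theorem 3

Section 3.1 records what local optimality gives. Sections 3.2 and 3.3 construct the islands and the exchange paths. Sections 3.4 and 3.5 analyze the closing of one facility. Sections 3.6 and 3.7 bound the charge to each optimal facility, and Section 3.8 adds up the bounds.

**Notation for the proof.** Let $S$ be the set at the end of the local search, and let $\sigma$ attain $g_p(S)$. Write $\ell_i$ for its loads, $C$ for its connection cost, and $F=f(S)$. Facility $i\in S$ is *saturated* if $\ell_i=u_i$.

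Fix an optimal solution $(S^*,\sigma^*)$ with opening cost $F^*$ and connection cost $C^*$. Put $Z=F+C+F^*+C^*$. The facilities of $S^*\setminus S$ are called *sinks*, and all have positive cost. We write $x^+=\max\{x,0\}$ and use the constants

$$N=\varepsilon^{-2},\qquad \mu=\frac37,\qquad \theta=\alpha\mu=\frac{96}{175},\qquad \lambda=\frac\mu\alpha .$$

### 3.1 The running time and local optimality

There are $|\mathcal F|^{O(k)}$ moves, and each takes polynomially many min-cost flow computations. A positive potential is at least the smallest positive cost or distance in the input. So only polynomially many moves are accepted.

By Lemma 2, every move $(D,P)$ and every $A\subseteq\mathcal F$ satisfy

$$\alpha f(D)\le\alpha f(P)+\alpha f(A)\ln\frac1\theta+\theta\big(g_p(S')-g_p(S)\big)+(1-\theta)\big(g_p(S'\cup A)-g_p(S)\big),\tag{1}$$

up to an additive error of $\varepsilon\Phi(S)/|\mathcal F|$. Taking $A=\emptyset$ gives the usual swap inequality.

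We use (1) with total weight $O(|\mathcal F|)$. The errors therefore sum to $O(\varepsilon)Z$, and we omit them until Section 3.8.

### 3.2 The islands

Call the paths in a decomposition for $(\sigma,\sigma^*)$ *basic paths*. The distances between their two ends sum to at most $C+C^*$.

For a sink $t$, let $B(t,x)$ be the set of facilities within distance $xf_t/U$ of $t$. Let $\nu_t(x)$ be the number of sinks in this ball. Let $\chi_t(x)$ be the number of basic paths with exactly one end in it, and put

$$\Lambda_t(x)=\frac1U\int_0^x\chi_t(x')\,dx'.$$

A basic path contributes at most the distance between its ends to $f_t\Lambda_t(x)$. It contributes nothing unless it has an end in $B(t,x)$.

**Choosing the scale.** The functions $\min\{N,\nu_t\}$ and $\min\{N,\lfloor\Lambda_t/\varepsilon\rfloor\}$ are nondecreasing, with values in $\{0,\dots,N\}$. Call $t$ *unstable at $R$* if either function differs at $R$ and $4R/\varepsilon$.

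Among the scales $R=(4/\varepsilon)^j$ with $0\le j<2N/\varepsilon$, each sink is unstable at no more than $2N$. We can thus fix one such $R$ at which the unstable sinks have total cost at most $\varepsilon F^*$.

**Forming groups.** A sink $t$ is *exceptional* if it is unstable, or if $B(t,4R)$ contains a sink of cost at most $\varepsilon f_t$.

Scan the other sinks in nondecreasing order of cost. If $B(t,4R)$ contains an earlier *leader*, then $t$ joins the group of one such leader. Otherwise $t$ becomes the leader of a new group. The balls $B(h,2R)$ of the leaders $h$ are pairwise disjoint.

A leader $h$ is *crowded* if $\nu_h(R)\ge N$ or $\Lambda_h(R)\ge1/\varepsilon$.

**Lemma 4.** *The crowded leaders have total cost at most $2\varepsilon Z$. Every other leader $h$ has a set $K\subseteq B(h,2R)$, called its* island*, such that:*

1. *$K$ contains the group of $h$, and contains fewer than $N$ sinks;*
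2. *$K$ has diameter at most $4Rf_h/U$;*
3. *at most $\varepsilon U/R$ basic paths have exactly one end in $K$.*

*Proof.* Suppose $\nu_h(R)\ge N$. Every sink in $B(h,R)$ costs more than $\varepsilon f_h$, so together they cost more than $f_h/\varepsilon$. Since the balls are disjoint, such leaders cost at most $\varepsilon F^*$ in total.

If $\Lambda_h(R)\ge1/\varepsilon$, then $f_h\le\varepsilon f_h\Lambda_h(R)$. A basic path has an end in at most two of the balls, so such leaders cost at most $2\varepsilon(C+C^*)$ in total.

Now let $h$ be a leader that is not crowded. Since $h$ is stable, $\nu_h(4R/\varepsilon)=\nu_h(R)<N$ and $\Lambda_h(2R)-\Lambda_h(R)<\varepsilon$. So some $x\in[R,2R]$ has $\chi_h(x)\le\varepsilon U/R$. Take $K=B(h,x)$.

It remains to check that $K$ contains the group. A member $t$ is not exceptional, so $f_t<f_h/\varepsilon$, and hence $t\in B(h,4R/\varepsilon)$. All sinks in that ball lie in $B(h,R)$. ∎

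### 3.3 The exchange paths

An island is *full* if every facility of $S$ in it is saturated. A basic path that ends in a full island must end at a sink.

A basic path *enters* an island if only its end lies there, and *leaves* it if only its start does. In each full island, match entering paths with leaving paths until one kind is exhausted.

For each matched pair, modify $\sigma^*$ by sending the last client of the entering path to the start of the leaving path. This joins the two paths. By Lemma 4, the modifications raise the connection cost of $\sigma^*$ by at most $4\varepsilon F^*$ in total.

From now on, *paths* and *cycles* are those obtained after all the joins, and applying them refers to the modified assignment. A path may revisit a facility, which causes no difficulty.

A full island is *importing* if some entering path is unmatched. Its sinks are *special*, and all other sinks are *ordinary*. The construction has two consequences.

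* In a full island that is not importing, every path that ends there also starts there.
* In an importing island, every path that starts there also ends there. We call these paths *inner*. The other paths that end there are *outer*, and there are at most $\varepsilon U/R$ of them.

Let path $e$ have start $s(e)$ and end $t(e)$. Let $a_e$ and $b_e$ be the connection costs of its clients before and after it is applied. Define

$$y_e=a_e-b_e,\qquad \varphi_e=\begin{cases}p_{s(e)}&\text{if }s(e)\notin S^*,\\0&\text{otherwise,}\end{cases}\qquad v_e=y_e+\varphi_e .$$

Then $\sum_e b_e\le C^*+4\varepsilon F^*$, and $c(s(e),t(e))\le y_e+2b_e$. Applying $e$ lowers the priced cost by at least $v_e-p_{t(e)}$.

If $i\in S$ is unsaturated, we may apply $e$ and shift one unit from $t(e)$ to $i$. Since $\sigma$ is optimal for $g_p(S)$,

$$v_e\le c(t(e),i)+p_i\qquad\text{for every path $e$ and every unsaturated }i\in S.\tag{2}$$

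In particular, $v_e\le p_{t(e)}$ when $t(e)\in S$.

Let $E_t$ be the set of paths ending at a sink $t$, and write $v(E')=\sum_{e\in E'}v_e$. The move that opens $t$ gives

$$v(E')\le\alpha f_t+p_t|E'|\le(\alpha+1)f_t\qquad\text{for all }E'\subseteq E_t.\tag{3}$$

We write $\Delta_t=(\alpha+1)f_t-v(E_t)\ge0$.

Put $w_s=1-\ell_s/u_s$ for $s\in S\setminus S^*$, and $w_s=0$ for $s\in S\cap S^*$. Call $s$ *light* if $w_s>0$. A light facility lies in no full island, so its clients are exactly the first clients of its paths.

Every $s\in S\setminus S^*$ starts at least $\ell_s-\varepsilon U$ paths, and $f_s=w_sf_s+p_s\ell_s$. No cycle lowers the connection cost, again because $\sigma$ is optimal. Therefore

$$F+C\le f(S\cap S^*)+C^*+\sum_e v_e+\sum_{s\in S} w_sf_s+O(\varepsilon)Z.\tag{4}$$

### 3.4 The pairing lemma

Fix a sink $t$. Let $L_t$ be the set of light facilities with a path to $t$. For $s\in L_t$, let $n_s$ be the number of these paths, and put $m_s=w_sn_s$. Note that $0<w_s<1$.

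**Lemma 5.** *There are numbers $\pi(s,s')\ge0$, for distinct $s,s'\in L_t$, whose row sums $\pi^{\rm out}_s$ and column sums $\pi^{\rm in}_s$ are at most $m_s$, such that:*

1. *$\pi(s,s')\le w_s\,m_{s'}/(1-w_{s'})$;*
2. *the facilities $s$ with $\pi^{\rm out}_s<m_s$ have $\sum w_s\le1$;*
3. *$\pi^{\rm in}_s-\pi^{\rm out}_s\le n_s-m_s$ for every $s$.*

*Proof.* Build a bipartite flow network in which row $s$ has supply $m_s$ and column $s'$ has capacity $m_{s'}$. Its arcs have the capacities in item 1. Let $m=\sum_s m_s$.

With unlimited supplies, a set $J$ of rows could send exactly

$$\operatorname{rk}(J)=\sum_{s'}m_{s'}\min\Big\{1,\ \frac{w(J\setminus\{s'\})}{1-w_{s'}}\Big\}.$$

If $w(J)\ge1$, every minimum equals one, so $\operatorname{rk}(J)=m$. If $w(J)<1$, then

$$\operatorname{rk}(J)\ge\sum_{s'}m_{s'}\,w(J\setminus\{s'\})=\sum_{s\in J}w_s(m-m_s).$$

By the max-flow min-cut theorem, some flow has row sums $w_s\min\{m_s,m-m_s\}$. Augment it to a maximum flow $\pi$. Augmenting paths never lower a row sum.

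Column $s$ receives flow only from other rows, so $\pi^{\rm in}_s\le\min\{m_s,m-m_s\}$. Thus $\pi^{\rm in}_s-\pi^{\rm out}_s\le(1-w_s)m_s\le n_s-m_s$, which is item 3.

Finally, suppose that some row has unused supply. Let $J$ be the set of rows on the source side of a minimum cut. It contains every row with unused supply, and it sends $\operatorname{rk}(J)$ units. This is less than $m$, so $w(J)<1$, which gives item 2. ∎

Split each path from $s$ to $t$ into fractions. The fraction $\pi(s,s')/m_s$ is *paired* with $s'$, and the rest is *stranded*. We say that $s$ *captures* $t$ if the stranded fraction is positive. By item 2,

$$\sum_{s\text{ captures }t}w_s\le1.\tag{5}$$

Let $\bar v_s$ and $\bar b_s$ be the averages of $v_e$ and $b_e$ over the paths from $s$ to $t$. Put $d_s=\bar v_s+2\bar b_s$. Then $d_s\ge c(t,s)+p_s\ge0$. By (2), also $d_s\ge v_e$ for all $e\in E_t$.

Applying $e$ and shifting its load to $s'$ raises the priced cost by at most $d_{s'}-v_e$. We give path $e$ a *budget* of $d_{s'}-v_e$ per unit paired with $s'$, and $2b_e$ per unit stranded. Both rates are at least $(-v_e)^+$, since $v_e\ge-b_e$.

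Let $Q_{s,t}$ be the total budget of the paths from $s$ to $t$.

**Lemma 6.** $\displaystyle\sum_{s\in L_t}w_sQ_{s,t}\le2\sum_{s\in L_t}n_s\bar b_s.$

*Proof.* Let $d=\min_{s\in L_t}d_s$. The numbers $d_s-d$ and $d-\bar v_s$ are nonnegative and sum to $2\bar b_s$. So the paired fractions contribute

$$\sum_{s,s'}\pi(s,s')(d_{s'}-\bar v_s)=\sum_s\Big(\pi^{\rm in}_s(d_s-d)+\pi^{\rm out}_s(d-\bar v_s)\Big)\le\sum_s2\bar b_s\max\{\pi^{\rm in}_s,\pi^{\rm out}_s\}.$$

The stranded fractions contribute $\sum_s2\bar b_s(m_s-\pi^{\rm out}_s)$. Item 3 of Lemma 5 finishes the proof. ∎

### 3.5 Closing one facility

Fix a light facility $s$, and let $\mathrm{Cap}(s)$ be the set of sinks it captures. Put $\eta=\varepsilon^3/R$.

A sink $t\in\mathrm{Cap}(s)$ is *major for $s$* if at least $\eta U$ units from $s$ to $t$ are stranded, or if $t$ is among the $\rho/\varepsilon$ most expensive sinks of $\mathrm{Cap}(s)$. Otherwise it is *small for $s$*.

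Let $x_{s,t}$ be the sum of $y_e^+$ over the paths from $s$ to $t$, each weighted by its stranded fraction. For a special sink $t$, define

$$V_t=\sum_{e\in E_t\text{ outer}}v_e^+,\qquad Y_t=\sum_{e\in E_t\text{ outer}}y_e^+ .$$

Paths from light facilities to a special sink are outer. Together with (3), this gives

$$x_{s,t}\le Y_t\le V_t\le(\alpha+\varepsilon)f_t.\tag{6}$$

For $t\in\mathrm{Cap}(s)$, define

$$\Gamma_{s,t}=\begin{cases}\Delta_t&\text{if $t$ is major for $s$,}\\ x_{s,t}&\text{if $t$ is small for $s$ and ordinary,}\\ \alpha f_t\ln(1/\theta)+\theta Y_t-(1-\theta)V_t&\text{if $t$ is small for $s$ and special.}\end{cases}$$

**Lemma 7.** *Every light facility $s$ satisfies*

$$\alpha f_s\le\sum_{e:\,s(e)=s,\ t(e)\in S}(p_{t(e)}-v_e)+\sum_{t:\,s\in L_t}Q_{s,t}+\sum_{t\in\mathrm{Cap}(s)}\Gamma_{s,t}+O(\varepsilon)f(\mathrm{Cap}(s)).$$

*Proof.* Call the $\rho$ small sinks nearest to $s$ the *backups*, taking all small sinks if there are fewer. Each backup costs at most $(\varepsilon/\rho)f(\mathrm{Cap}(s))$. So their opening costs and all prices paid at them fit in the error term.

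Apply (1) with $D=\{s\}$. Let $P$ consist of the major sinks and the backups, and let $A$ consist of the remaining small special sinks. Since $\ell_s\le\rho U$, we have $|P|\le\rho/\eta+\rho/\varepsilon+\rho\le k$.

*An assignment to $S'$.* Apply the paths from $s$ that end in $S$. These account for the first sum.

For a major sink $t$, apply all of $E_t$. Including the term $\alpha f_t$, this costs at most $\Delta_t$.

For every other sink, apply the paired fractions of the paths from $s$ and shift their load to the partners. By item 1 of Lemma 5, the load that partner $s'$ receives through $t$ is

$$\frac{\pi(s,s')}{w_s}\le n_{s'}\,\frac{u_{s'}-\ell_{s'}}{\ell_{s'}}.$$

Summed over all sinks, this is at most its spare capacity. Partners lie outside $S^*$, so they receive no other load.

Shift the stranded load directly from $s$ to the backups. Each backup first takes the load stranded on paths to itself. The remaining load belongs to sinks no nearer to $s$ than any backup. It fits, because $\rho$ backups have capacity at least $\ell_s$.

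A stranded unit of path $e$ thus travels at most $c(s,t(e))\le y_e^++2b_e$. So a sink $t$ that is not major costs at most $Q_{s,t}+x_{s,t}$, where $x_{s,t}=0$ if $t$ is not captured.

*An assignment to $S'\cup A$.* Proceed in the same way, except at the sinks $t\in A$. There, apply all paths from $s$ to $t$, and all other outer paths in $E_t$ with $v_e>0$.

At most $\varepsilon U$ paths are applied, so the prices paid at $t$ total at most $\varepsilon f_t$. A path from $s$ has budget at least $(-v_e)^+$. Hence $t$ costs at most $Q_{s,t}-V_t+\varepsilon f_t$.

In (1), a sink $t\in A$ therefore contributes at most $Q_{s,t}+\Gamma_{s,t}+\varepsilon f_t$. For a special backup, (6) gives $x_{s,t}\le\Gamma_{s,t}+O(f_t)$, and the excess fits in the error term. ∎

Define the *charge* of a sink $t$ as

$$\Theta_t=v(E_t)+\frac1\alpha\sum_{s\text{ captures }t}w_s\Gamma_{s,t}.$$

Multiply the inequality of Lemma 7 by $w_s/\alpha$ and substitute it into (4). By (5), the error terms sum to $O(\varepsilon)F^*$.

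A path ending at $i\in S\cap S^*$ contributes $v_e+(w_{s(e)}/\alpha)(p_i-v_e)\le p_i$. All paths ending at $i$ therefore contribute at most $f_i$. Using Lemma 6, we obtain

$$F+C\le2f(S\cap S^*)+C^*+\frac2\alpha\sum_{e:\ s(e)\text{ light}}b_e+\sum_t\Theta_t+O(\varepsilon)Z.\tag{7}$$

### 3.6 The ordinary sinks

**Lemma 8.** $\displaystyle\sum_{t\text{ ordinary}}\Theta_t\le(\alpha+1)\sum_{t\text{ ordinary}}f_t+O(\varepsilon)Z.$

*Proof.* For any sink $t$, let $\Omega_t$ be the sum of $w_sx_{s,t}$ over the facilities $s$ for which $t$ is small. By (5), an ordinary sink satisfies

$$\Theta_t\le v(E_t)+\Delta_t+\Omega_t=(\alpha+1)f_t+\Omega_t .$$

It suffices to show that the ordinary sinks have $\sum\Omega_t=O(\varepsilon)Z$.

By (5) again, we can write $\Omega_t=\sum_{e\in E_t}\omega_ey_e^+$, where $0\le\omega_e\le1$ and $\sum_{e\in E_t}\omega_e\le\eta U$.

Let $G$ be a set of sinks. Let $h$ be a sink with $f_h\le f_t$ and $h\in B(t,4R)$ for all $t\in G$. Open $h$. For each path $e$ ending in $G$ with $y_e>0$, apply the fraction $\omega_e/(1+\eta|G|)$ and shift its load to $h$. The load of $h$ is at most $U$, so (1) gives

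$$\sum_{t\in G}\Omega_t\le(1+\eta|G|)\alpha f_h+\eta\sum_{t\in G}(4Rf_t+f_h)\le\alpha f_h+O(\varepsilon)f(G).\tag{8}$$

Every ordinary sink falls under one of the following cases.

* *It is unstable.* Use (8) with $G=\{t\}$ and $h=t$. The unstable sinks cost at most $\varepsilon F^*$ in total.
* *It has a sink $h\in B(t,4R)$ with $f_h\le\varepsilon f_t$.* Then (8) with $G=\{t\}$ gives $\Omega_t=O(\varepsilon)f_t$.
* *It is in the group of a crowded leader.* Use (8) for the group and its leader, and then Lemma 4.
* *It is in an island that is not full.* Let $h$ be the island's leader, and let $i\in S$ be an unsaturated facility in it. By (2), every path ending in the island has $y_e\le(4Rf_h+f_i)/U$. Its sinks contribute at most $N\eta(4Rf_h+f_i)\le\varepsilon(4f_h+f_i)$. The islands are disjoint, so the total is $O(\varepsilon)Z$.
* *It is in a full island that is not importing.* No path from a light facility ends there, so $\Omega_t=0$. ∎

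### 3.7 The special sinks

For a special sink $t$, let $\varphi_t$, $z_t$ and $\beta_t$ be the sums of $\varphi_e$, $y_e$ and $b_e$ over the inner paths in $E_t$. Define

$$M_t=\varphi_t+z_t+V_t,\qquad H_t=(\alpha+1)f_t-\alpha\varphi_t-M_t .$$

By (3) and the definitions,

$$v(E_t)\le M_t\le(\alpha+1)f_t,\qquad M_t\ge-\beta_t.\tag{9}$$

The next lemma is the purpose of the rewiring in Section 3.3.

**Lemma 9.** *Let $K$ be an importing island with leader $h$. Its sinks satisfy $\sum_{t}H_t\ge-4\varepsilon f_h$.*

*Proof.* Let $P$ be the set of sinks in $K$, and let $D=K\cap(S\setminus S^*)$. Each facility of $D$ is saturated and starts at least $U$ basic paths. Fewer than $N\rho U$ of these paths end in $K$, and at most $U$ leave it. Hence $|D|\le\rho N+1\le k$.

Apply all inner paths, and all outer paths with $v_e>0$ that end in $K$. The set $D$ now holds one client for each matched leaving path that started in $D$. Each matched entering path left one unit of capacity unused in $P$. So these clients can be shifted to $P$, at total distance at most $4\varepsilon f_h$.

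The prices paid in $P$ total at most $f(P)$. Thus (1) gives

$$\alpha f(D)\le(\alpha+1)f(P)-\sum_{t\in P}M_t+4\varepsilon f_h .$$

The lemma follows because $\sum_{t\in P}\varphi_t\le f(D)$. ∎

We next quantify the gain from the final greedy phase. For a special sink $t$, put

$$\xi_t=\Big(\mu(z_t+Y_t)-f_t\ln\tfrac1{1-\mu}\Big)^+ .$$

Let $A$ be the set of special sinks with $\xi_t>0$. Apply the inner paths that end in $A$, and the outer paths with $y_e>0$ that end in $A$. This shows that

$$g_0(S\cup A)\le C-\sum_{t\in A}(z_t+Y_t).$$

Also $g_0(S)\le C$. Lemma 2 with $\kappa=1$ and $\tau=1-\mu$ then bounds the cost $\mathrm{ALG}$ of the output:

$$\mathrm{ALG}\le F+C-\sum_{t\text{ special}}\xi_t.\tag{10}$$

**Lemma 10.** *Every special sink $t$ satisfies*

$$\Theta_t-\xi_t+\lambda H_t\le\Big(\frac{41}{16}+O(\varepsilon)\Big)f_t+\frac2\alpha\beta_t .$$

*Proof.* We drop the subscript $t$. Let $\Gamma=\alpha f\ln(1/\theta)+\theta Y-(1-\theta)V$. By (5), $\Theta$ is a convex combination of

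$$v(E),\qquad v(E)+\Gamma/\alpha,\qquad v(E)+\Delta/\alpha .$$

It suffices to prove the bound with each of these in place of $\Theta$.

*First term.* We use $\lambda\alpha=\mu$, then (9) and $1-\lambda-\mu>0$:

$$\begin{aligned}
v(E)-\xi+\lambda H&\le(1-\lambda-\mu)M+\mu(V-Y)+\lambda(\alpha+1)f+f\ln\tfrac1{1-\mu}\\
&\le\Big((1-\mu)(\alpha+1)+\ln\tfrac1{1-\mu}\Big)f+\mu(V-Y)\\
&\le1.8625\,f+\mu(V-Y).
\end{aligned}\tag{11}$$

By (6), this is at most $(2.42+O(\varepsilon))f$.

*Second term.* Add $\Gamma/\alpha$ to (11). Since $\theta=\alpha\mu$, the terms in $Y$ cancel, leaving

$$\Big(1.8625+\ln\frac1\theta\Big)f+\frac{2\theta-1}{\alpha}\,V .$$

Here $\ln(1/\theta)<0.6005$ and $0<2\theta-1<0.0972$. By (6), the total is at most $(2.561+O(\varepsilon))f$.

*Third term.* We use $\xi\ge0$, $H\le(\alpha+1)f-M$ and (9):

$$v(E)+\frac\Delta\alpha-\xi+\lambda H\le\frac{(\alpha+1)(1+\mu)}{\alpha}f-\Big(\frac{1+\mu}{\alpha}-1\Big)M\le2.545\,f+0.117\,\beta .$$

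All three bounds are within the claim. ∎

### 3.8 The overall guarantee

Sum the inequality of Lemma 10 over the special sinks. By Lemma 9, the terms $\lambda H_t$ sum to at least $-O(\varepsilon)F^*$. Combining this with (7), (10) and Lemma 8 gives

$$\mathrm{ALG}\le F+C-\sum_t\xi_t\le\frac{41}{16}F^*+C^*+\frac2\alpha\Big(\sum_{e:\ s(e)\text{ light}}b_e+\sum_{t\text{ special}}\beta_t\Big)+O(\varepsilon)Z.$$

Here we used $2<\alpha+1<41/16$. The error term includes the errors omitted since Section 3.1.

Inner paths start at saturated facilities, so no path is counted in both sums inside the parentheses. Together the sums are at most $C^*+4\varepsilon F^*$. Since $1+2/\alpha=41/16$,

$$\mathrm{ALG}\le F+C-\sum_t\xi_t\le\frac{41}{16}(F^*+C^*)+O(\varepsilon)Z.\tag{12}$$

Finally, $z_t+Y_t\le M_t\le(\alpha+1)f_t$, so $\sum_t\xi_t=O(F^*)+O(\varepsilon)Z$. For small $\varepsilon$, the second inequality in (12) then gives $Z=O(F^*+C^*)$. Therefore

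$$\mathrm{ALG}\le\Big(\frac{41}{16}+O(\varepsilon)\Big)\mathrm{OPT},$$

which proves Theorem 3. ∎

The bound on the capacity ratio was used only to keep the swaps in Lemmas 7 and 9 of constant size. Without it, one facility can strand a large share of the load of unboundedly many sinks. We do not know how to obtain the same ratio in that case.
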